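\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathcal{SH}_m^-}
\newcommand{\E}{\mathcal{E}_m}
\newcommand{\N}{\mathcal{N}_m}
\newcommand{\Z}{\mathcal{Z}_m}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\operatorname{H}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Geodesic Connectivity beyond the Cegrell Classes]{Geodesic Connectivity of $m$-Subharmonic Functions beyond the Cegrell Classes}
\author{Claude}
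\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for two negative $m$-subharmonic functions with arbitrary singularities to be joined by a geodesic. For functions that subextend across the boundary of a $B_m$-regular domain, it says that the two functions and their rooftop envelope have the same residual function. We also extend the rooftop equality and the connectivity criterion of \AA hag, Czy\.z, Lu and Rashkovskii to boundary functions outside the Cegrell class. Finally, we prove that on an $m$-hyperconvex domain with $C^2$ boundary their criterion is valid for all pairs if and only if $m=1$. For $2\le m\le n$, every countable graph is the connectivity graph of a family of continuous functions with a common residual function, and the residual function is not idempotent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geodesics between potentials go back to Mabuchi \cite{Mab87}. Darvas \cite{Dar17} showed that asymptotic rooftop envelopes decide whether two singular potentials can be joined by one. Rashkovskii \cite{Ras22} carried this over to plurisubharmonic functions in domains, and conjectured that it suffices to compare their residual functions. In this paper we study the problem for $m$-subharmonic functions.

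Throughout, $\Omega\subset\C^n$ is a bounded $m$-hyperconvex domain, $n\ge2$, $1\le m\le n$, and $\SH$ is the cone of non-positive $m$-subharmonic functions $u\not\equiv-\infty$ on $\Omega$. We write $\PP(u,v)$ for the largest $m$-subharmonic minorant of $\min(u,v)$, and
\[
\PP[u](v)=\Big(\lim_{C\to+\infty}\PP(u+C,v)\Big)^*,\qquad g_u=\PP[u](0).
\]
The function $g_u$ is the \emph{residual function} of $u$. Further background is collected in Section~\ref{sec:prel}.

\AA hag, Czy\.z, Lu and Rashkovskii introduced $m$-subharmonic geodesics and proved the following \cite[Theorem~C]{ACLR2}. If $H_0,H_1$ in the Cegrell class $\E$ are connectable by a geodesic, and $u_i\in\N(H_i)$, then $u_0$ and $u_1$ are connectable if and only if
\begin{equation}\label{eq:old}
g_{u_0}\ge u_1\quad\text{and}\quad g_{u_1}\ge u_0.
\end{equation}
The case $m=n$ is in \cite{ACLR1}. For $m\ge2$ this theorem leaves out singularities as simple as $\log|z_1|$, and it presupposes that the problem has been solved for $H_0,H_1$.

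Our first result applies to every pair. An equality holds \emph{essentially on $\partial\Omega$} if it holds asymptotically along all sequences tending to $\partial\Omega$ on which some fixed $\psi\in\SH$ stays bounded (Definition~\ref{def:ess}). The functions in $\SH$ that vanish essentially on $\partial\Omega$ form a class $\Z\supset\N$.

\begin{main}\label{A}
Two functions $u_0,u_1\in\SH$ are connectable if and only if
\begin{equation}\label{eq:new}
g_{\PP(u_0,u_1)}\ge\max(u_0,u_1)
\end{equation}
and
\begin{equation}\label{eq:bdry}
\PP[u_1](u_0)=u_0,\quad \PP[u_0](u_1)=u_1\quad\text{essentially on }\partial\Omega.
\end{equation}
Condition \eqref{eq:bdry} is automatic if $g_{u_0},g_{u_1}\in\Z$. It is also automatic if $u_i\in\Z(H_i)$ for some connectable $H_0,H_1\in\SH$.
\end{main}

The proof rests on a comparison principle for arbitrary $m$-subharmonic functions (Theorem~\ref{thm:comp}). It uses no comparison of total masses, which is the basic tool on compact manifolds \cite{DDL18} and is unavailable in domains.

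The boundary condition disappears for a large explicit class. We call $\Omega$ \emph{$B_m$-regular} if for each $\zeta\in\partial\Omega$ some $\rho_\zeta\in\SH\cap C(\overline\Omega)$ vanishes exactly at $\zeta$. Strictly pseudoconvex domains are examples. We call $u\in\SH$ \emph{subextendable} if there is $\psi_0\in\SH$ such that, for each $\zeta\in\partial\Omega$, either $\psi_0(z)\to-\infty$ as $z\to\zeta$, or $u\ge\tilde u$ near $\zeta$ for an $m$-subharmonic function $\tilde u\not\equiv-\infty$ on a ball centered at $\zeta$. This includes all $u\in\SH$ that are $m$-subharmonic near $\overline\Omega$, whatever their singularities.

\begin{main}\label{B}
Let $\Omega$ be $B_m$-regular, and let $u_0,u_1\in\SH$ be subextendable. Then $g_{g_{u_i}}=g_{u_i}$, and $u_0,u_1$ are connectable if and only if
\[
g_{u_0}=g_{u_1}=g_{\PP(u_0,u_1)}.
\]
\end{main}

For $m=n$, idempotency was proved in \cite{Ras22} for functions with pluripolar unbounded locus, which are subextendable, and in \cite{ACLR1} for the class $\mathcal N_n$. We also show that \eqref{eq:new} alone implies connectivity on every relatively compact subdomain (Corollary~\ref{cor:int}).

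Next we remove the assumption $H_0,H_1\in\E$ from the rooftop equality and the connectivity criterion of \cite[Theorems~B and~C]{ACLR2}.

\begin{main}\label{C}
Let $H_0,H_1\in\SH$ and $u_i\in\N(H_i)$.
\begin{enumerate}
\item If $\PP[H_1](H_0)=\PP(g_{H_1},H_0)$, then $\PP[u_1](u_0)=\PP(g_{u_1},u_0)$.
\item If $H_0,H_1$ are connectable, then $u_0,u_1$ are connectable if and only if \eqref{eq:old} holds.
\end{enumerate}
\end{main}

For $m=n$, part (1) was known when $H_1\in\mathcal E_n$ \cite{ACLR1}. One would most like to have the criterion \eqref{eq:old} with no hypothesis at all. Our last theorem decides this for every $m$.

\begin{main}\label{D}
If $m=1$, then \eqref{eq:old} characterizes connectivity for all $u_0,u_1\in\SH$. If $2\le m\le n$ and $\partial\Omega$ is of class $C^2$, then the following hold.
\begin{enumerate}
\item There are subextendable pluriharmonic functions $u_0,u_1\in\E$ with $g_{u_0}=g_{u_1}$ that are not connectable.
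\item For every simple graph with a countable vertex set $I$, there are continuous subextendable functions $u_i\in\E$, $i\in I$, with a common residual function, such that for $i\ne j$ the functions $u_i,u_j$ are connectable if and only if $i$ and $j$ are adjacent.
\item There is a pluriharmonic $u\in\E$ with $-2\le g_u<0$, so that $g_{g_u}=0\neq g_u$. The pair $u,-2$ satisfies \eqref{eq:new} and is not connectable.
\end{enumerate}
\end{main}

Thus Theorems~\ref{A} and~\ref{B} are sharp, already in the ball. By (1), the rooftop envelope cannot be left out of the criterion. By (3), condition \eqref{eq:bdry} cannot be dropped. By (2), connectivity is not transitive, so it is not described by the equality of any invariant of a single function. The closest earlier examples that we know are due to Do and Nguyen \cite{DN26}, for $m=n$. They found smooth $u_j\nearrow u$ in the ball with $\PP(u_j-u)\not\to0$, but their $u_j$ and $u$ are connectable.

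We do not decide whether $g_{u_0}=g_{u_1}$ suffices when both functions are $m$-subharmonic near $\overline\Omega$, nor whether the $C^2$ assumption in Theorem~\ref{D} is needed.

Section~\ref{sec:prel} contains the results we quote and two lemmas. Section~\ref{sec:comp} treats the comparison principle and the boundary values of residual functions, and Section~\ref{sec:roof} the rooftop equality. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Section~\ref{sec:geo}, and Theorem~\ref{D} in Section~\ref{sec:ex}.

\section{Hessian measures, envelopes and boundary values}\label{sec:prel}

Let $\omega=dd^c|z|^2$ and $\HH(u)=(dd^cu)^m\wedge\omega^{n-m}$. We refer to \cite{Blo05,Lu15} for the theory of bounded $m$-subharmonic functions, the Hessian capacity, and the class $\E$. Given an exhaustion $\Omega_j\Subset\Omega$ and $\phi\in\E$, let $\phi^j$ be the largest function in $\SH$ lying below $\phi$ on $\Omega\setminus\overline\Omega_j$. Then $\phi\in\N$ means that $\phi^j\nearrow0$ a.e. Both $\E$ and $\N$ are convex cones that contain all majorants in $\SH$ of their elements. For a class $\mathcal K\subset\SH$, we write $u\in\mathcal K(H)$ if $u\in\SH$ and $H+\phi\le u\le H$ for some $\phi\in\mathcal K$.

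The envelope $\PP(h)$ is the largest $m$-subharmonic function lying below $h$ outside an $m$-polar set. For $u\in\SH$, the measure
\[
\mu_r(u)=\lim_{k\to\infty}\mathbf 1_{\{u>-k\}}\HH(\max(u,-k))
\]
vanishes on $m$-polar sets and equals $\HH(\max(u,-k))$ on $\{u>-k\}$. By locality and multilinearity, $\mu_r(u+v)\ge\mu_r(u)$. If $u\in\E$, then $\HH(u)=\mu_r(u)+\mu_s(u)$, where $\mu_s(u)=\mathbf 1_{\{u=-\infty\}}\HH(u)$. We use the following facts, with the numbering of \cite{ACLR2}.
\begin{enumerate}
\item[(F1)] If $h$ is quasi-continuous and bounded above, and $\PP(h)\not\equiv-\infty$, then $\mu_r(\PP(h))$ vanishes on $\{\PP(h)<h\}$ (Theorem~4.2).
\item[(F2)] If $u\le v$ are in $\E$, then $\mu_r(u)\le\mu_r(v)$ on $\{u=v\}$. If moreover $u-v$ is bounded, then $\mu_s(u)=\mu_s(v)$ (Theorem~3.3, Lemma~5.2).
\item[(F3)] $\HH$ is weakly continuous along monotone sequences in $\E$ with limit in $\E$ (Remark~3.5; see \cite{HP17,Lu15}).
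\item[(F4)] If $u\in\N$ and $\HH(u)=0$, then $u=0$. If $u\in\E$, then $\HH(g_u)=\mu_s(u)$ (Theorems~5.5 and~5.7).
\item[(F5)] Two functions $u_0,u_1\in\SH$ are connectable if and only if $\PP[u_1](u_0)=u_0$ and $\PP[u_0](u_1)=u_1$ (Theorem~6.12).
\end{enumerate}
Here \emph{connectable} means that the largest $m$-subharmonic sub-geodesic below $u_0,u_1$ tends to them a.e.\ at the endpoints. Geodesics enter our arguments only through (F5). Directly from the definitions,
\begin{equation}\label{eq:triv}
g_u+v\le\PP[u](v)\le\PP(g_u,v),\qquad u,v\in\SH.
\end{equation}
Subharmonic functions are approximately continuous. Hence an inequality between two of them that holds a.e.\ on a set $\{p>c\}$, with $p$ subharmonic, holds everywhere on that set.

\begin{definition}\label{def:ess}
Let $u,v\in\SH$. We say that $u\ge v$ \emph{essentially on $\partial\Omega$} if there is $\psi\in\SH$ such that
\[
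\{u<v-\eps\}\cap\{\psi>-k\}\Subset\Omega\quad\text{for all }\eps,k>0.
\]
Equality means both inequalities. We let $\Z$ be the set of $\phi\in\SH$ with $\phi=0$ essentially on $\partial\Omega$.
\end{definition}

The class $\Z$ is a convex cone containing all majorants in $\SH$ of its elements. Moreover $\N\subset\Z$. Indeed, for $\phi\in\N$ choose an increasing sequence $j_i$ with $\psi=\sum_i\phi^{j_i}\in\SH$. Then $\psi\le l\phi$ outside $\overline\Omega_{j_l}$, for every $l$.

\begin{lemma}\label{lem:lim}
Let $w_j\nearrow w$ a.e.\ in $\SH$, and let $E$ be a quasi-open Borel set. If $\mu_r(w_j)(E)=0$ for large $j$, then $\mu_r(w)(E)=0$. In particular, for $u,v\in\SH$, the measure $\mu_r(\PP[u](v))$ vanishes on $\{\PP[u](v)<v\}$.
\end{lemma}
\begin{proof}
For large $j$, the measures $\HH(\max(w_j,-t))$ vanish on the quasi-open set $E\cap\{w_1>-t\}$. They are dominated by $t^m$ times the capacity, and converge weakly to $\HH(\max(w,-t))$. So the limit vanishes on this set, where it equals $\mu_r(w)$. Let $t\to\infty$.

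For the last assertion, take $w_j=\PP(u+j,v)$ and $E=\{\PP[u](v)<v\}\cap\{u>-k\}$. By (F1), $\mu_r(w_j)(E)=0$ for $j\ge k$. Let $k\to\infty$.
\end{proof}

We shall need to glue functions across sets that are not open. The next lemma is a form of the sheaf property from fine potential theory. We apply it with cut-offs built from $\kappa(t)=\min(1,\max(0,t))$.

\begin{lemma}\label{lem:glue}
Let $a,b,p\in\SH$ and $\theta:\Omega\to[0,1]$. Assume that, for each $k$, $\theta$ agrees a.e.\ on $\{p>-k\}$ with a bounded function in $W^{1,2}_{\rm loc}(\Omega)$. If $a=b$ a.e.\ on $\{0<\theta<1\}$, then $c=\theta a+(1-\theta)b$ agrees a.e.\ with a function in $\SH$.
\end{lemma}
\begin{proof}
By truncation we may assume that $a,b$ are bounded, hence in $W^{1,2}_{\rm loc}$. The subharmonic functions $\chi_k=\max(1+p/k,0)$ increase to $1$ a.e. Since $2|\nabla\chi_k|^2\le\Delta\chi_k^2\to0$ weakly, we have $\nabla\chi_k\to0$ in $L^2_{\rm loc}$.

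The hypothesis defines $\nabla\theta$ a.e. At almost every point, either $\nabla\theta=0$, or $a=b$ and $\nabla a=\nabla b$. Thus $\nabla(\chi_kc)=c\nabla\chi_k+\chi_kX$, where $X=\theta\nabla a+(1-\theta)\nabla b$. Letting $k\to\infty$ gives $\nabla c=X$.

The inequalities defining $m$-subharmonicity have the form $\operatorname{div}(Q\nabla w)\ge0$, with constant matrices $Q$. Let $f\ge0$ be a test function. Test the inequality for $a$ against $\theta\chi_kf$ and the one for $b$ against $(1-\theta)\chi_kf$, and add. The terms with $\nabla\theta$ cancel, leaving
\[
\int_\Omega\langle QX,\nabla(\chi_kf)\rangle\le0.
\]
Letting $k\to\infty$, we get $\operatorname{div}(Q\nabla c)\ge0$.
\end{proof}

\section{Comparison principle and residual functions}\label{sec:comp}

\subsection{Comparison principle}
For $m=n$, an exceptional boundary set is allowed in \cite[Lemma~3.5]{Ras22}, and non-pluripolar measures are compared in \cite[Section~5]{DDLP}. Step~1 below is an argument of the same kind. Step~2 replaces a hypothesis $v\le u+C$ by $v\le g_u$.

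\begin{theorem}\label{thm:comp}
Let $u,v\in\SH$ satisfy $\mu_r(u)\le\mu_r(v)$ on $\{u<v\}$. If $g_u\ge v$ in $\Omega$ and $u\ge v$ essentially on $\partial\Omega$, then $u\ge v$.
\end{theorem}
\begin{proof}
\emph{Step 1. If $\eta\in\SH$ and $v+\eta\le u+C$ for some $C>0$, then $v+\eta\le u$.}

Take $\psi$ as in Definition~\ref{def:ess}. We may assume $\psi\le u$. For $\eps>0$ put
\[
w=v+\eta+\eps(\psi-1),\qquad K=C/\eps,\qquad E=\{u<w\}.
\]
On $E$ we have $u<v-\eps$ and $u\ge\psi>-K$. Hence $E\Subset\Omega$. The bounded functions $a=\max(u,-K)$ and $b=\max(w,-K)$ satisfy $\{a<b\}=E$, and on $E$
\[
\HH(a)=\mu_r(u)\le\mu_r(v)\le\mu_r(w)=\HH(b).
\]
Suppose $E\ne\emptyset$, and let $|z|<R$ on $\Omega$. For small $\delta>0$, the set $E'=\{a<b+\delta(|z|^2-R^2)\}\subset E$ has positive volume. The comparison principle for bounded functions gives
\[
\int_{E'}\HH(b)+\delta^m\int_{E'}\omega^n\le\int_{E'}\HH(a)<\infty,
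\]
a contradiction. So $w\le u$, and we let $\eps\to0$.

\emph{Step 2.} Suppose that $v\le tu$ for some $t\in[0,1)$, which is true for $t=0$. Then $\eta=(1-t)\PP(u+C,0)$ satisfies $v+\eta\le u+C$. By Step~1, $v+\eta\le u$. Letting $C\to\infty$ and using $g_u\ge v$, we obtain
\[
(2-t)v\le v+(1-t)g_u\le u.
\]
Thus $t$ can be replaced by $1/(2-t)$. By induction $v\le\frac{j}{j+1}u$ for every $j$, and so $v\le u$.
\end{proof}

\begin{corollary}\label{cor:idem}
If $u\in\SH$ and $g_u\in\Z$, then $g_{g_u}=g_u$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:lim}, $\mu_r(g_u)$ vanishes on $\{g_u<0\}$. Theorem~\ref{thm:comp}, applied to $g_u$ and $g_{g_u}$, gives $g_u\ge g_{g_u}$. The reverse inequality is clear.
\end{proof}

\subsection{Boundary values of residual functions}

\begin{proposition}\label{prop:bv}
If $\Omega$ is $B_m$-regular and $u\in\SH$ is subextendable, then $g_u\in\Z$.
\end{proposition}
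\begin{proof}
Cover the boundary points at which $\psi_0$ does not tend to $-\infty$ by countably many open balls $B_i$, such that $u\ge\tilde u_i$ on $B_i\cap\Omega$ with $\tilde u_i$ $m$-subharmonic near $\overline B_i$. We may assume that $\overline\Omega$ and all $\overline B_i$ lie in one ball $B$.

Fix $i$. By quasi-continuity there are decreasing open sets $G_l\Subset B$, with capacities tending to $0$, such that $\tilde u_i$ is finite and continuous on $B_i\setminus G_l$. Their relative extremal functions in $B$ tend to $0$ in $L^1_{\rm loc}$. After passing to a subsequence, the sum of these functions belongs to $\SH(B)$, and it is at most $-l$ on $G_l$. Summing over $i$ with small positive weights, we get $\psi_1\in\SH(B)$ such that $\tilde u_i$ is finite and continuous on $B_i\cap\{\psi_1>-l\}$ for all $i,l$.

Let $z_j\to\zeta\in\partial\Omega$ with $(\psi_0+\psi_1)(z_j)>-k$. It suffices to show that $g_u(z_j)\to0$. We have $\zeta\in B_i$ for some $i$, and $\psi_1(\zeta)\ge-k$ by upper semicontinuity. Choose $K>0$ with $\tilde u_i(\zeta)>-K$. For each $l>2k$ there is a neighborhood $V$ of $\zeta$ such that $u>-K$ on $V\cap\Omega\cap\{\psi_1>-l\}$. Take $A>0$ with $A\rho_\zeta\le-2K$ outside $V$, and put
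\[
b=A\rho_\zeta+2K\psi_1/l,\qquad\theta=\kappa(2+b/K).
\]
Then $u>-K$ on $\{\theta>0\}=\{b>-2K\}$, and so $b<u$ on $\{0<\theta<1\}$. By Lemma~\ref{lem:glue}, $\theta\max(u,b)+(1-\theta)u$ defines a function in $\SH$. It is at most $u+K$, hence at most $g_u$. Therefore $g_u\ge b$ on $\{b>-K\}$. Since $\liminf b(z_j)\ge-2Kk/l>-K$, we get $\liminf g_u(z_j)\ge-2Kk/l$. Now let $l\to\infty$.
\end{proof}

\section{Rooftop equality}\label{sec:roof}

For $m=n$, Step~1 of the next proof is due to Do and Nguyen \cite[Theorem~1.1, Corollary~3.4]{DN26}, building on \cite[Lemma~3.3]{ACLR1}. Step~2 takes us outside the Cegrell class.

\begin{lemma}\label{lem:diff}
Let $v_j\nearrow v$ a.e.\ in $\SH$, and let $\phi\in\N$. Then
\[
\PP(\max(v_j-v,\phi))\nearrow0\quad\text{a.e.}
\]
\end{lemma}
\begin{proof}
\emph{Step 1. If $v_1\in\N$, then $w_j=\PP(v_j-v)\nearrow0$ a.e.}

Since $w_j\ge v_1$, the sequence increases a.e.\ to some $w\in\N$. For $t>0$ let $v_{j,t}=\max(v_j,v-t)$ and $w_{j,t}=\PP(v_{j,t}-v)$. The function $w_{j,t}$ is bounded. By (F1), $\HH(w_{j,t})$ is carried by $\{w_{j,t}+v=v_{j,t}\}$. On this set, (F2) gives $\HH(w_{j,t})\le\mu_r(w_{j,t}+v)\le\mu_r(v_{j,t})$. As $\mu_s(v_{j,t})=\mu_s(v)$, we obtain
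\[
\HH(w_{j,t})+\mu_s(v)\le\HH(v_{j,t}).
\]
Let $t\to\infty$ and then $j\to\infty$. By (F3), $\HH(w)\le\mu_r(v)$. Hence $\HH(w)=\mu_r(w)$.

For $j\ge k$, the measure $\mu_r(w_j)$ vanishes on $\{w+v<v_k\}$ by (F1). So does $\mu_r(w)$, by Lemma~\ref{lem:lim}. If $w\not\equiv0$, then $w<0$ everywhere, and these sets cover $\Omega$ up to an $m$-polar set. Then $\HH(w)=0$, which contradicts (F4).

\emph{Step 2.} For $N>0$ put $v_j^N=\max(v_j,N\phi)$ and $v^N=\max(v,N\phi)$. On $\{v_j\ge N\phi\}$ we have $v_j-v=v_j^N-v^N$. On $\{v_j<N\phi\}$ we have $\phi>v_1/N$. Therefore
\[
\PP(\max(v_j-v,\phi))\ge\PP(v_j^N-v^N)+v_1/N.
\]
Let $j\to\infty$, using Step~1, and then $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:roof}
Let $u,v\in\SH$. If $\PP[u](v)\ge\PP(g_u,v)+\phi$ for some $\phi\in\N$, then $\PP[u](v)=\PP(g_u,v)$.
\end{theorem}
\begin{proof}
We may assume $\phi<0$. Write
\[
x=\PP[u](v),\quad y=\PP(g_u,v),\quad x_j=\PP(u+j,v),\quad u_j=\PP(u+j,0),
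\]
and put
\[
f_j=(x_j-x)+(u_j-g_u),\qquad w_j=y+3\PP(\max(f_j,\phi)).
\]
Lemma~\ref{lem:diff}, applied to $x_j+u_j\nearrow x+g_u$, shows that $w_j\to y$ a.e. We have $w_j\le v$, and almost everywhere
\begin{align}
w_j&\le g_u+f_j\le u+j&&\text{on }\{f_j\ge\phi\},\label{eq:r1}\\
w_j&\le y+3\phi\le x+2\phi&&\text{on }\{f_j<\phi\}.\label{eq:r2}
\end{align}
In particular, $w_j\le x+f_j\le x_j$ on $\{2\phi<f_j<\phi\}$. This is the set where $\theta=\kappa(2-f_j/\phi)$ lies strictly between $0$ and $1$.

Since $\phi$ is locally bounded away from $0$, Lemma~\ref{lem:glue} applies with $p=x_j+u_j+\phi$. Thus $\theta\max(w_j,x_j)+(1-\theta)x_j$ defines a function in $\SH$. By \eqref{eq:r1} it is at most $\min(u+j,v)$, hence at most $x_j$. So $w_j\le x_j\le x$ a.e.\ on $\{f_j\ge\phi\}$. Together with \eqref{eq:r2}, this gives $w_j\le x$ in $\Omega$. Letting $j\to\infty$ we get $y\le x$, and \eqref{eq:triv} finishes the proof.
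\end{proof}

\section{Geodesic connectivity}\label{sec:geo}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $w=\PP(u_0,u_1)$ and $x=\PP[u_1](u_0)$. For $C>0$ we have
\[
w\le\PP(u_1+C,u_0)\le\min(w+C,0),
\]
so $w\le x\le g_w$. If $u_0,u_1$ are connectable, then $u_0=x\le g_w$ by (F5). By symmetry, \eqref{eq:new} and \eqref{eq:bdry} follow.

Conversely, assume \eqref{eq:new} and \eqref{eq:bdry}. Then $g_x\ge g_w\ge u_0$, and $x\ge u_0$ essentially on $\partial\Omega$. By Lemma~\ref{lem:lim}, $\mu_r(x)$ vanishes on $\{x<u_0\}$. Theorem~\ref{thm:comp} gives $x=u_0$. Likewise $\PP[u_0](u_1)=u_1$, and (F5) applies.

If $g_{u_0},g_{u_1}\in\Z$, then \eqref{eq:bdry} follows from \eqref{eq:triv}. Finally, if $H_i+\phi\le u_i\le H_i$ for $i=0,1$ and some $\phi\in\SH$, then
\begin{equation}\label{eq:H}
\PP[u_1](u_0)\ge\PP[H_1](H_0)+\phi.
\end{equation}
For connectable $H_0,H_1$, the right-hand side equals $H_0+\phi\ge u_0+\phi$. When $\phi\in\Z$, this and the symmetric inequality give \eqref{eq:bdry}.
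\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The function $w=\PP(u_0,u_1)\ge u_0+u_1$ is subextendable as well. By Proposition~\ref{prop:bv} and Corollary~\ref{cor:idem}, the residual functions of $u_0,u_1,w$ lie in $\Z$ and are idempotent. By Theorem~\ref{A}, connectivity is equivalent to \eqref{eq:new}. If \eqref{eq:new} holds, then $g_w\le g_{u_i}\le g_{g_w}=g_w$. The converse follows from $u_i\le g_{u_i}$.
\end{proof}

\begin{corollary}\label{cor:int}
If $u_0,u_1\in\SH$ satisfy \eqref{eq:new}, then they are connectable in every relatively compact subdomain of $\Omega$.
\end{corollary}
\begin{proof}
Let $\rho$ be a continuous negative $m$-subharmonic exhaustion function of $\Omega$. For suitable $\eps>0>c$, the subdomain lies in a component $\Omega'\Subset\Omega$ of $\{\rho+\eps|z|^2<c\}$. The functions $\rho+\eps|z|^2-c-\eps|z-\zeta|^2$, $\zeta\in\partial\Omega'$, show that $\Omega'$ is $B_m$-regular. Envelopes increase when the domain shrinks, so \eqref{eq:new} holds in $\Omega'$. Apply Proposition~\ref{prop:bv} and Theorem~\ref{A} in $\Omega'$, and restrict.
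\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In (1), inequality \eqref{eq:H} holds with some $\phi\in\N$, and
\[
\PP[H_1](H_0)=\PP(g_{H_1},H_0)\ge\PP(g_{u_1},u_0).
\]
So Theorem~\ref{thm:roof} applies. In (2), (F5) and \eqref{eq:triv} show that the hypothesis of (1) holds for both orderings of $H_0,H_1$. By (F5), $u_0,u_1$ are then connectable if and only if $\PP(g_{u_1},u_0)=u_0$ and $\PP(g_{u_0},u_1)=u_1$. This is \eqref{eq:old}.
\end{proof}

The case $m=1$ reflects the classical splitting of a subharmonic function into singular and quasi-bounded parts; see the discussion in \cite{Ras22}.

\begin{proposition}\label{prop:one}
If $m=1$, then $\PP[u](v)=\PP(g_u,v)$ for all $u,v\in\SH$. Hence \eqref{eq:old} characterizes connectivity.
\end{proposition}
\begin{proof}
Here $\E=\SH$ and $\HH$ is a multiple of the Laplacian. Let $u_j=\PP(u+j,0)$. By (F2) and (F4), $\HH(u_j)\ge\mu_s(u)=\HH(g_u)$. So $u_j-g_u$ agrees a.e.\ with some $w_j\in\SH$, and $w_j\to0$ a.e. Since $\PP(g_u,v)+w_j\le\PP(u+j,v)$, the equality follows. The last assertion follows from (F5).
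\end{proof}

\section{Failure of the criterion for \texorpdfstring{$m\ge2$}{m>1}}\label{sec:ex}

In this section $2\le m\le n$ and $\partial\Omega$ is of class $C^2$.

\subsection{Jensen measures on a convex piece of the boundary}
For $\xi\in\partial\Omega$ let $\ell_\xi(z)=\langle\xi-z,\mathbf n_\xi\rangle$ be the Hermitian product with the outer unit normal. Let $\xi_0\in\partial\Omega$ be a point farthest from the origin. The principal curvatures at $\xi_0$ are positive, and the tangent hyperplane meets $\overline\Omega$ only at $\xi_0$. By Taylor's formula and continuity, there are an open neighborhood $\Sigma$ of $\xi_0$ in $\partial\Omega$ and constants $c_1,c_2>0$ such that, for $\xi\in\Sigma$,
\begin{equation}\label{eq:peak}
\re\ell_\xi(z)\ge c_1|z-\xi|^2\ \ (z\in\overline\Omega),\qquad
\re\ell_\xi(z)\le c_2|z-\xi|^2\ \ (z\in\Sigma).
\end{equation}
Fix a compact neighborhood $S_0$ of $\xi_0$ in $\Sigma$, and $d_0>0$ with $\re\ell_{\xi_0}\ge d_0$ on $\partial\Omega\setminus S_0$. Fix a closed ball $B\subset\Omega$ on which $\re\ell_{\xi_0}<d_0/4$, and let $\lambda$ be the normalized Lebesgue measure on $B$.

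Let $\J$ be the set of probability measures $\nu$ with compact support in $\Omega$ such that $\int v\,d\lambda\le\int v\,d\nu$ for every $m$-subharmonic $v$ on $\Omega$. Let $\J_b$ be the set of weak limits on $\overline\Omega$ of sequences in $\J$ that are carried by $\partial\Omega$. For $h$ pluriharmonic in $\C^n$,
\begin{equation}\label{eq:mean}
\int h\,d\nu=\int h\,d\lambda,\qquad\nu\in\J_b.
\end{equation}
The next lemma is the only place where $m\ge2$ is used. Its proof is the usual Hahn--Banach construction of Jensen measures.

\begin{lemma}\label{lem:sweep}
Let $\tau\in\J$, and let $h$ be pluriharmonic in $\C^n$. There is $\nu\in\J_b$ such that $\int h^2d\nu\le\int h^2d\tau$, and $\int v\,d\nu\ge\int v\,d\tau$ for all convex $v$ on $\C^n$.
\end{lemma}
\begin{proof}
Let $D\Subset\Omega$ be an open set containing $\operatorname{supp}\tau$. Let $\mathcal C$ be the cone of functions $ah^2-v$, with $a\ge0$ and $v$ smooth and $m$-subharmonic near $\overline D$. These functions obey the minimum principle in $D$. Indeed, at an interior minimum of $ah^2-v-\eps|z|^2$, the Levi form of $v$ would be negative definite on a complex hyperplane contained in $\ker\partial h$. But for $m\ge2$ its trace on every complex hyperplane is non-negative.

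Therefore the functional
\[
p(f)=\inf\Big\{\int\varphi\,d\tau:\ \varphi\in\mathcal C,\ \varphi\ge f\text{ on }\partial D\Big\},\qquad f\in C(\partial D),
\]
is sublinear and satisfies $\min f\le p(f)\le\max f$. A linear functional below $p$ is a probability measure $\nu_D$ on $\partial D$ with $\int\varphi\,d\nu_D\le\int\varphi\,d\tau$ for $\varphi\in\mathcal C$. Take $\varphi=h^2$ and $\varphi=-v$. By regularization, $\int v\,d\nu_D\ge\int v\,d\tau$ for all $m$-subharmonic $v$ on $\Omega$, so $\nu_D\in\J$. Let $\nu$ be a weak limit of $\nu_D$ as $D\nearrow\Omega$.
\end{proof}

By a \emph{weight} we mean a continuous function $r$ on $\C^n$ that is positive on $\overline\Omega$. A compact set $S\subset\Sigma$ is \emph{$r$-large} if $\int_Sr\,d\nu>3/4$ for some $\nu\in\J_b$. The set $\J_b$ is non-empty by Lemma~\ref{lem:sweep}, and \eqref{eq:mean} for $h=\re\ell_{\xi_0}$ shows that $S_0$ is $1$-large.

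The method of the next lemma comes from the construction of inner functions. Sums of peak functions were used by Hakim--Sibony \cite{HS82} and L\o w \cite{Low82}, and approximation in $L^p$, $p<1$, by Aleksandrov \cite{Ale82}.

\begin{lemma}\label{lem:conc}
Let $\nu\in\J_b$, let $r$ be a weight, let $S\subset\Sigma$ be compact, and let $O\supset S$ be open in $\C^n$. For all $M,\eps>0$ there is a pluriharmonic function $h$ on $\C^n$ such that
\begin{enumerate}
\item $r+h>0$ on $\overline\Omega$, and $|h|<\eps$ on $\overline\Omega\setminus O$;
\item $\int_S\sqrt{r+h}\,d\nu<\eps$;
\item $\int(h-M)^+d\nu>\int_Sr\,d\nu-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find $h$ satisfying (1) and
\begin{equation}\label{eq:contr}
\int_S\sqrt{r+h}\,d\nu\le q\int_S\sqrt r\,d\nu,\qquad q=q(n,c_1,c_2)<1.
\end{equation}
Let $\{\xi_j\}$ be a maximal $N^{-1/2}$-separated subset of $S$. By a packing estimate,
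\[
\sum_je^{-c_1N|z-\xi_j|^2/2}\le A=A(n,c_1),\qquad z\in\C^n.
\]
With $\delta=1/(6A)$ and real numbers $\vartheta_j$, put
\[
h=\delta\re\sum_je^{i\vartheta_j}r(\xi_j)e^{-N\ell_{\xi_j}}.
\]
Choose $d>0$ such that $O$ contains the $d$-neighborhood of $S$, and $r(z')\le2r(z)$ for $z,z'\in\overline\Omega$ with $|z-z'|<d$. By \eqref{eq:peak}, at $z\in\overline\Omega$ the terms with $|z-\xi_j|<d$ contribute at most $r(z)/3$ to $|h|$. The others contribute at most $e^{-c_1Nd^2/2}\max_{\overline\Omega}r$. So for large $N>d^{-2}$ we have (1) and $|h|\le r/2$ on $\overline\Omega$, whatever the $\vartheta_j$.

Now average over independent, uniformly distributed $\vartheta_j\in[0,2\pi]$. The mean of $h(z)$ is $0$. Each $z\in S$ lies within $N^{-1/2}$ of some $\xi_j$, so the mean of $h(z)^2$ is at least $\delta^2e^{-2c_2}r(z)^2/8$. Since $\sqrt{1+t}\le1+t/2-t^2/16$ for $|t|\le1/2$, some choice of the $\vartheta_j$ gives \eqref{eq:contr} with $q=1-\delta^2e^{-2c_2}/128$.

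Repeat this with the weight $r+h$, and so on, using $2^{-i}\eps$ at the $i$th step. After finitely many steps, the sum of the functions obtained satisfies (1) and (2).

To get (3), let $0<\eta<\eps$. Shrink $O$ so that $O\cap B=\emptyset$ and $\nu(O\setminus S)<\eta$, and take $h$ satisfying (1) and (2) with $\eta$ in place of $\eps$. Then $\int h\,d\nu\ge-\eta$ by \eqref{eq:mean}. On $S$ we have $r+\min(h,M)\le\sqrt{(r+h)(r+M)}$, and hence
\[
\int\min(h,M)\,d\nu\le-\int_Sr\,d\nu+\eta\Big(1+M+\sqrt{M+\max\nolimits_{\overline\Omega}r}\Big).
\]
As $(h-M)^+=h-\min(h,M)$, (3) holds when $\eta$ is small.
\end{proof}

\begin{lemma}\label{lem:split}
Every open neighborhood $O$ of an $r$-large set $S$ contains two disjoint $r$-large sets.
\end{lemma}
\begin{proof}
Take $\sigma\in\J_b$ and $t\in(0,1)$ with $t\int_Sr\,d\sigma>3/4$. Let $O'\supset S$ be open with $\overline{O'}\cap\partial\Omega\subset O\cap\Sigma$. The function
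\[
v(z)=\max\Big(0,\ \sup_{\xi\in S}\big(t\,r(\xi)-N\re\ell_\xi(z)\big)\Big)
\]
is convex, and $v\ge tr$ on $S$. By \eqref{eq:peak}, $v\le r\mathbf 1_{O'}$ on $\overline\Omega$ if $N$ is large. Since $\int v\,d\sigma>3/4$, there is $\tau\in\J$ with $\int v\,d\tau>3/4$.

Lemma~\ref{lem:conc}, with the weight $1$, gives a pluriharmonic $h$ with $|h|<\eps$ on $\operatorname{supp}\tau$ and $\int_S\sqrt{1+h}\,d\sigma<\eps$. Lemma~\ref{lem:sweep} gives $\nu\in\J_b$ with $\int h^2d\nu\le\eps^2$ and $\int v\,d\nu\ge\int v\,d\tau$. The compact sets
\[
S'=S\cap\{h\le-3/4\},\qquad T=\overline{O'}\cap\partial\Omega\cap\{h\ge-1/2\}
\]
are disjoint. We have $\sigma(S\setminus S')\le2\eps$ and $\int_Tr\,d\nu\ge\int v\,d\tau-4\eps^2\max_{\overline\Omega}r$. So both sets are $r$-large when $\eps$ is small.
\end{proof}

\subsection{The construction}
Put $\eps_k=2^{-k}/20$ and $r_0=1$. Let $O_0\supset S_0$ be open, with $O_0\cap B=\emptyset$ and $O_0\cap\partial\Omega\subset\Sigma$. Suppose we have a weight $r_{k-1}$, an $r_{k-1}$-large set $S_{k-1}$, and an open neighborhood $O_{k-1}\subset O_0$ of it. We proceed in four steps.

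\begin{enumerate}
\item[(a)] Apply Lemma~\ref{lem:conc} with $M=2^k$. We get a pluriharmonic $s_k$, with $|s_k|<\eps_k$ on $\overline\Omega\setminus O_{k-1}$, such that $r_k'=r_{k-1}+s_k$ is a weight and $\int(s_k-2^k)^+d\sigma>3/4$ for some $\sigma\in\J_b$. Thus $\partial\Omega\cap\{s_k\ge2^k\}$ is $r_k'$-large. It lies in $O_k'=O_{k-1}\cap\{r_k'>2^k\}$.

\item[(b)] By Lemma~\ref{lem:split}, $O_k'$ contains disjoint $r_k'$-large sets $S_k$ and $T_k$.

\item[(c)] Apply Lemma~\ref{lem:conc} to $r_k'$, $T_k$ and $O_k'\setminus S_k$, with $M=k$ and a sufficiently small $\eps<\eps_k$. We get a pluriharmonic $h_k$, with $|h_k|<\eps_k$ on $\overline\Omega\setminus O_{k-1}$, such that $r_k=r_k'+\min(h_k,0)$ is a weight, $S_k$ is $r_k$-large, $r_k>2^k$ on $S_k$, and
\begin{equation}\label{eq:gain}
\int\big(r_k'+(h_k-k)^+\big)\,d\nu_k>\frac32
\end{equation}
for some $\nu_k\in\J_b$. The integrand is continuous, so we may and do take $\nu_k\in\J$ instead.

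\item[(d)] Choose an open set $O_k$ with $S_k\subset O_k\Subset O_{k-1}$, disjoint from $\operatorname{supp}\nu_k$ and within distance $1/k$ of $\partial\Omega$, on which $r_k>2^k$.
\end{enumerate}

Put $h_k^0=0$, $h_k^1=h_k$ and $h_k^\star=\min(h_k,0)$. For $\alpha\in\{0,1,\star\}^{\mathbb N}$ define
\[
u_\alpha=-1-\sum_{k\ge1}\big(s_k+h_k^{\alpha(k)}\big).
\]
The series converges uniformly on each $\overline\Omega\setminus O_k$. So $u_\alpha$ is plurisubharmonic in $\Omega$ and continuous on $\overline\Omega\setminus Z$, where $Z=\bigcap O_k$ is a compact subset of $\partial\Omega$. Write $u_\star$ for the function with $\alpha\equiv\star$. Then $u_\alpha\le u_\star=-\lim r_k\le0$. Being locally bounded, $u_\alpha$ belongs to $\E$.

Each $-r_k$ is plurisubharmonic and negative, and $r_k\le11/10$ on $B$. Hence
\begin{equation}\label{eq:psi}
\psi=-\sum_{k\ge1}2^{-k}r_k\in\SH,\qquad\psi\le-N\ \text{ on }O_N\cap\Omega.
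\end{equation}
In particular $\psi\to-\infty$ at $Z$, so every $u_\alpha$ is subextendable.

\begin{proposition}\label{prop:fam}
All the functions $u_\alpha$ have the same residual function. Two of them, $u_\alpha$ and $u_\beta$, are connectable if and only if $\{\alpha(k),\beta(k)\}=\{0,1\}$ for only finitely many $k$.
\end{proposition}
\begin{proof}
\emph{Residual functions.} Clearly $g_{u_\alpha}\le g_{u_\star}$. Let $y_N$ be obtained from $u_\alpha$ by replacing $\alpha(k)$ with $\star$ for $k\le N$. Then $y_N-u_\alpha$ is non-negative and bounded, and $u_\star\le y_N+1$ outside $O_N$. Fix $C,\delta>0$ and $M$ with $\delta M\ge(1+\delta)(C+1)$, and put
\[
b=(1+\delta)\PP(u_\star+C,0)+2M\psi/N.
\]
We claim that $b\le y_N$ on $\{-2M<y_N<-M\}$. At points of this set in $O_N$ we have $b\le-2M$, by \eqref{eq:psi}. At its other points, $b\le(1+\delta)(y_N+C+1)\le y_N$.

By Lemma~\ref{lem:glue} with $\theta=\kappa(2+y_N/M)$, the function $\theta\max(b,y_N)+(1-\theta)y_N$ is in $\SH$. It is at most $y_N+2M$, hence at most $g_{u_\alpha}$. So $b\le g_{u_\alpha}$ on $\{u_\alpha>-M\}$. Letting successively $N\to\infty$, $M\to\infty$, $\delta\to0$ and $C\to\infty$, we get $g_{u_\star}\le g_{u_\alpha}$.

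\emph{Connectable pairs.} Suppose $\{\alpha(k),\beta(k)\}\ne\{0,1\}$ for all large $k$. For such $k$, one of $h_k^{\alpha(k)},h_k^{\beta(k)}$ dominates the other. For large $N$, let $\gamma_N(k)$ be the index of the dominating one if $k>N$, and $\gamma_N(k)=\beta(k)$ if $k\le N$. Then $u_{\gamma_N}\le\min(u_\alpha+C_N,u_\beta)$ for some constant $C_N$, and $u_{\gamma_N}\to u_\beta$. Thus $\PP[u_\alpha](u_\beta)=u_\beta$. By symmetry and (F5), the pair is connectable.

\emph{Non-connectable pairs.} Suppose, after exchanging $\alpha$ and $\beta$ if necessary, that $\alpha(k)=1$ and $\beta(k)=0$ for infinitely many $k$. For such $k$, the terms of index greater than $k$ add up to at most $1/10$ in absolute value outside $O_k$. Hence
\[
\min(u_\alpha+k,u_\beta)\le-r_k'-(h_k-k)^++\tfrac1{10}\quad\text{on }\operatorname{supp}\nu_k.
\]
Since $\nu_k\in\J$, \eqref{eq:gain} gives $\int\PP(u_\alpha+k,u_\beta)\,d\lambda\le-7/5$. By monotone convergence,
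\[
\int\PP[u_\alpha](u_\beta)\,d\lambda\le-\tfrac75<-\tfrac{11}{10}\le\int u_\beta\,d\lambda.
\]
By (F5), the pair is not connectable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The case $m=1$ is Proposition~\ref{prop:one}.

\emph{Part (1).} Apply Proposition~\ref{prop:fam} with $\alpha\equiv0$ and $\beta\equiv1$. Both functions are pluriharmonic.

\emph{Part (2).} If the graph is complete, take negative constants. Otherwise let $(i_k,j_k)$ run through the pairs of distinct non-adjacent vertices, each pair occurring infinitely often. Put $\alpha_i(k)=0$ if $i=i_k$, $\alpha_i(k)=1$ if $i=j_k$, and $\alpha_i(k)=\star$ otherwise. By Proposition~\ref{prop:fam}, the functions $u_{\alpha_i}$ have the required properties.

\emph{Part (3).} Start again from $S_0\subset O_0$, now keeping the weight equal to $1$. At stage $k$, Lemma~\ref{lem:split} gives disjoint $1$-large sets $S_k,T_k\subset O_{k-1}$. Choose disjoint open neighborhoods $O_k\supset S_k$ and $V_k\supset T_k$ inside $O_{k-1}$, within distance $1/k$ of $\partial\Omega$. The sets $V_k$ are then pairwise disjoint. Lemma~\ref{lem:conc} gives pluriharmonic functions $h_k$ and measures $\nu_k\in\J$ with
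\[
h_k>-1\ \text{on }\overline\Omega,\qquad|h_k|<\eps_k\ \text{on }\overline\Omega\setminus V_k,\qquad\int(h_k-k)^+d\nu_k>\tfrac34.
\]
For every $L\subset\mathbb N$, the series $u^L=-2-\sum_{k\in L}h_k$ converges locally uniformly in $\Omega$. Its sum is pluriharmonic, and it is negative because each point lies in at most one $V_k$. Put $u=u^{\mathbb N}$.

For $L=\{k:k\ge N\}$ the difference $u^L-u$ is bounded, so $u^L\le g_u$. Letting $N\to\infty$ gives $g_u\ge-2$. Taking $L=\mathbb N\setminus\{k\}$ shows that $u\le-h_k$, whence
\[
\int\PP(u+k,0)\,d\lambda\le-\int(h_k-k)^+d\nu_k<-\tfrac34.
\]
So $g_u\not\equiv0$, and $g_u<0$ by the maximum principle. Since $g_u$ is bounded, $g_{g_u}=0$.

Finally, $u-2\le\PP(u,-2)\le u$, so $g_{\PP(u,-2)}=g_u\ge\max(u,-2)$. This is \eqref{eq:new}. But $\PP[u](-2)=g_u-2\ne-2$, and by (F5) the functions $u$ and $-2$ are not connectable.
\end{proof}

\end{document}
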